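# The Majumdar–Papapetrou–Bonnor field of N extreme black holes with arbitrary charges

Claude

*Autonomous unpublished manuscript*

**Abstract.** The static field of $N$ aligned extreme black holes, with arbitrary nonzero charges and arbitrary separations, is written in closed form in terms of one constant $N\times N$ matrix. This matrix is the unique minimum of an elementary, geodesically convex function built from the charges and separations, and it gives all Komar masses and strut forces directly. For charges of mixed sign we prove that $|M_k|<|Q_k|$, derive two sharp lower bounds on the forces, and show that each force decreases when its strut is lengthened. The minimum value equals the Khuri–Weinstein mass bound. It follows that the ADM mass of axisymmetric maximal data with non-rotating, electrically charged black holes is at least the Newton–Coulomb energy of extreme particles with the same charges and positions. We also find exactly when Bonnor's solution in this family has a negative Komar mass, and show that no naked singularity accompanies it.

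## I. Introduction

Extreme black holes with charges of one sign are described, for any $N$, by the Majumdar–Papapetrou (MP) solution [1]. When both signs occur, struts are needed and the field is no longer given by a linear superposition. Cabrera-Munguia, Manko and Ruiz [2] settled the two-body problem by taking the general extreme limit of the double-Reissner–Nordström solution [3, 4]. They found that it consists of the MP field and Bonnor's three-parameter field [5]. For the latter, extending the work of Emparan and of Liang and Teo [6], they obtained $|Q_k|>M_k$ when both masses are positive. For $N$ sources a determinantal solution is available [3], but its parameters are not the individual charges, and it does not show which parameter values are free of naked singularities.

More is known from the theory of harmonic maps. Solutions with prescribed charges and positions exist and are unique [7, 8]. Khuri and Weinstein [8] proved that their reduced energy bounds the mass of axisymmetric initial data from below, although for several black holes they could identify the minimizing map only in the MP case. Static equilibrium of several black holes occurs only in the MP class [9]. Han, Khuri, Weinstein and Xiong [10] have recently shown, under asymptotic hypotheses and allowing rotation, that outside this class the interaction across every strut is strictly attractive. They have also studied the first law for such systems [11]. Force bounds involving horizon areas were given in [12].

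The closest work to ours is that of Andersson, Dahl and Nilsson [13] on toric gravitational instantons, which are governed by the same harmonic map equation as the electrostatic problem. They showed that the relevant maps are solitons (see also [14]) given by Hankel determinants of a positive measure. That measure is obtained from the boundary data by a degree argument, which neither constructs it nor shows it to be unique. They also report a convex potential, due to Aksteiner, whose critical points are the instantons without conical singularities.

The present paper has two goals: (*i*) to construct the $N$-body field from its charges and positions by a finite-dimensional minimum principle with a unique solution, and (*ii*) to deduce quantitative laws for its masses, forces and energy. One outcome is an evaluation of the Khuri–Weinstein bound, which leads to the mass inequality

$$
m\;\ge\;\sum_k|Q_k|-\sum_{k<l}\frac{|Q_kQ_l|-Q_kQ_l}{|\alpha_k-\alpha_l|}, \tag{1}
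$$

where $\alpha_k$ are the positions on the axis. For well-separated charges of both signs, (1) is stronger than the classical bound $m\ge|\sum_kQ_k|$ [15].

In Sect. II we establish the minimum principle, write down the metric, and prove that it is regular and is the general solution. Section III treats the masses, forces and energy, and then the MP and Bonnor specializations. Section IV contains concluding remarks.

## II. The extreme N-body solution in terms of one constant matrix

We use Weyl's line element

$$
ds^2=f^{-1}\left[e^{2\gamma}(d\rho^2+dz^2)+\rho^2d\varphi^2\right]-f\,dt^2 . \tag{2}
$$

Let $\Phi$ be the electric potential, $\mathcal E=f-\Phi^2$, and $\partial=\partial_\rho+i\partial_z$. With $\nabla$ the gradient of flat three-space, the Einstein–Maxwell equations are

$$
\nabla\!\cdot(f^{-1}\nabla\Phi)=0,\qquad \nabla\!\cdot(f^{-1}\nabla\mathcal E)=0,\qquad 
\partial\gamma=\rho f^{-1}\left[(\partial\sqrt f)^2-(\partial\Phi)^2\right]. \tag{3}
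$$

The first is equivalent to the existence of a real function $\chi$ with

$$
\partial\chi=-i\rho f^{-1}\partial\Phi. \tag{4}
$$

The horizons are the points $z=\alpha_1<\dots<\alpha_N$ of the axis. We put $R_j=\alpha_{j+1}-\alpha_j$ and $z-\alpha_k+i\rho=r_ke^{i\theta_k}$. The axis segment $\alpha_j<z<\alpha_{j+1}$ is denoted by $I_j$, with $I_0$ and $I_N$ the two infinite segments. The charges and Komar masses, the latter including the electric contribution as in [2], are fluxes through small spheres around the horizons:

$$
Q_k=-\frac1{4\pi}\oint f^{-1}\nabla\Phi\cdot d\mathbf S=\frac{\chi|_{I_k}-\chi|_{I_{k-1}}}{2},\qquad 
M_k=\frac1{8\pi}\oint f^{-1}\nabla\mathcal E\cdot d\mathbf S . \tag{5}
$$

Given nonzero charges $Q_k$, put $H=1+\sum_k|Q_k|/r_k$ and $\chi_*=\sum_kQ_k(1+\cos\theta_k)$. By an *extreme $N$-body field* we mean a solution of (3), (4), smooth for $\rho>0$, with $\Phi$ and $\gamma$ vanishing at infinity, such that

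$$
\left|\ln(H\sqrt f)\right|+\frac{|\chi-\chi_*|}{\rho H}\quad\text{is bounded and tends to zero at infinity.} \tag{6}
$$

This is the usual boundary condition for degenerate horizons in an asymptotically flat spacetime [8].

### A. The minimum principle

Introduce

$$
a=\mathrm{diag}(\alpha_k),\qquad \epsilon=\mathrm{diag}(\mathrm{sgn}\,Q_k),\qquad q=\left(\sqrt{|Q_1|},\dots,\sqrt{|Q_N|}\right)^T .
$$

For a given $j$, the subscripts $<$ and $>$ refer to the indices $k\le j$ and $k>j$. Thus $A_<$ and $A_>$ are the diagonal blocks of a matrix $A$, and $A_{<>}$, $A_{><}$ are its off-diagonal blocks. The projector on the first $j$ coordinates is $E_j$.

Let $\mathcal P$ be the set of real symmetric positive definite matrices $G$ with $G\epsilon G=\epsilon$. On $\mathcal P$ define

$$
S(G)=q^TGq+\sum_{j=1}^{N-1}R_j\ln D_j,\qquad D_j=\det G_> . \tag{7}
$$

Every $G\in\mathcal P$ has a unique factorization $G=L^TL$ with $L$ lower triangular and positive on the diagonal. We set

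$$
J=L\epsilon L^T,\qquad v=Lq,\qquad u=Jv. \tag{8}
$$

Since $\epsilon G\epsilon=G^{-1}$, the symmetric matrix $J$ satisfies $J^2=1$. Let $P_\pm=\frac12(1\pm J)$ project on its eigenspaces $V_\pm$, and let $v_\pm=P_\pm v$. From $J_<=L_<\epsilon_<L_<^T$, $G_>=L_>^TL_>$ and $\det G=1$ we get

$$
|\det J_<|=1/D_j . \tag{9}
$$

Hence $D_j\ge1$, because $J$ is orthogonal. We also put $D_0=D_N=1$.

We first show that $S$ attains its minimum. On a set $S\le\text{const}$ all $D_j$ are bounded. By (9), $J$ then lies in a compact set of matrices with nonzero leading minors. The triangular factor $L$ depends continuously on $J$ there, so $G$ is bounded. As $\mathcal P$ is closed, a minimum exists.

For uniqueness we use convexity along geodesics, a device familiar from Kempf–Ness theory [16]. Fix $G\in\mathcal P$. For any $G'\in\mathcal P$, the positive matrix $C=L^{-T}G'L^{-1}$ satisfies $JCJ=C^{-1}$. Thus $C=e^Y$ with $Y$ symmetric and $YJ=-JY$. Conversely, each such $Y$ defines a curve $G_t=L^Te^{tY}L$ in $\mathcal P$, along which

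$$
S(G_t)=v^Te^{tY}v+\sum_jR_j\ln\det\left(e^{tY}\right)_>+\text{const}. \tag{10}
$$

The first term is a sum of exponentials in $t$ with nonnegative coefficients. By the Cauchy–Binet formula so is each determinant, and the logarithm of such a sum is convex. Therefore (10) is convex. Since $\mathrm{tr}\,Y=0$, its derivatives at $t=0$ are

$$
\dot S=\mathrm{tr}\left[Y(a+vv^T)\right],\qquad \ddot S=|Yv|^2+\sum_{k<l}(\alpha_l-\alpha_k)Y_{kl}^2 . \tag{11}
$$

If $\ddot S=0$, then $Y$ is diagonal. In that case $Y_<$ anticommutes with the invertible matrix $J_<$, so $\mathrm{tr}\,Y_<=0$ for every $j$, and $Y=0$. A critical point is therefore a strict global minimum. Finally, $\dot S$ vanishes for all admissible $Y$ exactly when $a+vv^T$ commutes with $J$.

We conclude that *$S$ has exactly one critical point on $\mathcal P$, its minimum, characterized by either of the equivalent conditions*

$$
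P_-aP_+=-v_-v_+^T,\qquad aJ-Ja=uv^T-vu^T . \tag{12}
$$

From now on $G$ denotes this minimum.

### B. The metric and the field equations

Let $r=\mathrm{diag}(r_k)$, and let $r_\pm$ be the restriction of $P_\pm r$ to $V_\pm$. These operators are positive definite away from the horizons. Define

$$
\xi=v_+^Tr_+^{-1}v_+,\qquad \eta=v_-^Tr_-^{-1}v_- . \tag{13}
$$

*The extreme $N$-body field with charges $Q_k$ at the points $\alpha_k$ is*

$$
\boxed{\;
\begin{aligned}
\mathcal E&=\frac{(1-\xi)(1-\eta)}{(1+\xi)(1+\eta)},&\quad \Phi&=\frac{\xi-\eta}{(1+\xi)(1+\eta)},\\[4pt]
\sqrt f&=\frac{1-\xi\eta}{(1+\xi)(1+\eta)},& e^{2\gamma}&=\left[\frac{(1-\xi\eta)\det r_+\det r_-}{r_1r_2\cdots r_N}\right]^4 .
\end{aligned}\;} \tag{14}
$$

We verify (3) in this subsection, and the boundary conditions and uniqueness in the next.

Put $Z=z+i\rho-a$ and $\Theta=Zr^{-1}=\mathrm{diag}(e^{i\theta_k})$, so that $\Theta\bar Z=r$. Put $x_\pm=r_\pm^{-1}v_\pm\in V_\pm$. The spaces $V_\pm$ are complexified where necessary, and transposition never includes conjugation. By (12),

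$$
P_\pm rx_\pm=v_\pm,\qquad P_-Zx_+=\xi v_-,\qquad P_+Zx_-=\eta v_+,\qquad x_+^TZx_-=\xi\eta, \tag{15}
$$

and the same relations hold with $\bar Z$ in place of $Z$. Direct differentiation gives $\partial r=i\bar\Theta$ and

$$
\partial\Theta=ir^{-1},\quad \partial\bar\Theta=-i\bar\Theta Z^{-1},\quad 
\partial\xi=-ix_+^T\bar\Theta x_+,\quad \partial\eta=-ix_-^T\bar\Theta x_- . \tag{16}
$$

Consider the matrix $B=P_+\Theta-P_-$. Up to sign, its determinant is $T=\det(P_+\Theta|_{V_+})$. For $\rho>0$ the symmetric operator $P_+\Theta|_{V_+}$ has positive definite imaginary part, so $T\neq0$. In the decomposition $V_+\oplus V_-$,

$$
B\,r\,(\bar\Theta P_++P_-)=\begin{pmatrix} r_+&v_+v_-^T\\ -v_-v_+^T&-r_-\end{pmatrix}.
$$

Taking determinants yields

$$
|T|^2=\frac{(1-\xi\eta)\det r_+\det r_-}{r_1\cdots r_N}. \tag{17}
$$

Thus $\xi\eta<1$ for $\rho>0$, and $\gamma=2\ln|T|^2$.

*Maxwell's equation.* By (15),

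$$
B\bar Zx_+=v_+-\xi v_-,\qquad Brx_-=\eta v_+-v_- . \tag{18}
$$

Hence the vector $\psi=B^{-1}v$ is

$$
\psi=c_+\bar Zx_+-c_-rx_-,\qquad c_+=\frac{1+\eta}{1-\xi\eta},\qquad c_-=\frac{1+\xi}{1-\xi\eta}.
$$

The coefficients obey $c_+-\eta c_-=c_--\xi c_+=1$ and $\xi c_++\eta c_-=f^{-1/2}-1$. The imaginary part of $v^T(1+\Theta)\psi$ is $-\rho(\xi c_++\eta c_-)$. We may therefore define a real function $\chi$ by

$$
\Omega\equiv v^T(1+\Theta)B^{-1}v-i\rho=\chi-i\rho f^{-1/2}. \tag{19}
$$

To differentiate $\Omega$, write $\omega=\Theta\psi$. The equation $B\psi=v$ says that $P_-\psi=-v_-$ and $P_+\omega=v_+$. So $\partial\psi\in V_+$ and $\partial\omega\in V_-$, and

$$
v^T\partial(\psi+\omega)=\omega^T\partial\psi-\psi^T\partial\omega=-\psi^T(\partial\Theta)\psi=-i\psi^Tr^{-1}\psi .
$$

Using $\bar Z\bar\Theta=r-2i\rho\bar\Theta$ together with (15) and (16), we find

$$
\psi^Tr^{-1}\psi=c_+^2(\xi+2\rho\,\partial\xi)-2c_+c_-\xi\eta+c_-^2\eta=f^{-1/2}-1+2\rho c_+^2\partial\xi .
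$$

Since $\sqrt f-\Phi=(1-\xi)/(1+\xi)$, we have $2c_+^2\partial\xi=-f^{-1}\partial(\sqrt f-\Phi)$. Therefore

$$
\partial\Omega=\partial\left(-i\rho f^{-1/2}\right)-i\rho f^{-1}\partial\Phi .
$$

This is (4), and the first equation in (3) follows.

*The equation for $\mathcal E$.* The calculation above used only the first relation in (12). That relation is preserved by $v\to e^{\lambda J}v$ at fixed $J$, a Harrison-type transformation which sends $(\xi,\eta)$ to $(e^{2\lambda}\xi,e^{-2\lambda}\eta)$. So the current

$$
f^{-1}\nabla\Phi=\frac{(1+\eta)^2\nabla\xi-(1+\xi)^2\nabla\eta}{(1-\xi\eta)^2}
$$

remains divergence-free for every $\lambda$. Its derivative at $\lambda=0$ is

$$
\frac{d}{d\lambda}\left(f^{-1}\nabla\Phi\right)=2\,\frac{(1-\eta^2)\nabla\xi+(1-\xi^2)\nabla\eta}{(1-\xi\eta)^2}=-f^{-1}\nabla\mathcal E, \tag{20}
$$

which proves the second equation in (3).

*The equation for $\gamma$.* In terms of $\xi$ and $\eta$, the third equation reads $\partial\ln|T|^2=2\rho\,\partial\xi\,\partial\eta/(1-\xi\eta)^2$. Let $K=r_+^{-1}P_+$. Then $B\bar ZK=P_+-v_-x_+^T$, and (18) gives

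$$
B^{-1}P_+=\bar ZK+wx_+^T,\qquad w=B^{-1}v_-=\frac{\eta\bar Zx_+-rx_-}{1-\xi\eta}.
$$

By (16) and the formula for the derivative of a determinant,

$$
\partial\ln T=i\,\mathrm{tr}(K\bar\Theta)+ix_+^Tr^{-1}w,\qquad 
\partial\ln\bar T=-i\,\mathrm{tr}(K\bar\Theta)-ix_+^T\bar\Theta Z^{-1}\bar w .
$$

Adding these, and using $x_+^Tx_-=0$ and $\bar\Theta^2=1-2i\rho Z^{-1}$, we obtain

$$
\partial\ln|T|^2=\frac{i\,x_+^T\bar\Theta^2x_-}{1-\xi\eta}=\frac{2\rho\,x_+^TZ^{-1}x_-}{1-\xi\eta}. \tag{21}
$$

Now consider the bilinear form $g^TZ^{-1}h$ for $g\in V_+$ and $h\in V_-+\mathbb Cv_+$. If $g_0\in V_+$ and $v_+^Tg_0=0$, then $g=Zg_0$ lies in $V_+$ by (12), and $g^TZ^{-1}h=g_0^Th=0$. The form therefore has rank at most one. By (15) we may evaluate it on $g=x_+,\ \xi rx_--Zx_+$ and $h=x_-,\ rx_+$, which gives

$$
\det\begin{pmatrix}x_+^TZ^{-1}x_-&x_+^T\bar\Theta x_+\\ \xi\,x_-^T\bar\Theta x_-&\xi(\xi\eta-1)\end{pmatrix}=0. \tag{22}
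$$

With (16) this says $(1-\xi\eta)\,x_+^TZ^{-1}x_-=\partial\xi\,\partial\eta$. The identity also holds if $\xi=0$, since then $x_+=0$. Substitution in (21) completes the verification of (3).

### C. Regularity, charges and uniqueness

On the segment $I_j$ we have $\Theta=2E_j-1$, so $B=JE_j-(1-E_j)$ is block triangular with diagonal blocks $J_<$ and $-1$. Since $v_<=L_<q_<$, equations (9) and (19) give

$$
|T|=1/D_j,\qquad \chi=2v_<^TJ_<^{-1}v_<=2\sum_{k\le j}\epsilon_k(L^{-1}v)_k^2=2\sum_{k\le j}Q_k . \tag{23}
$$

The horizons thus carry the prescribed charges. Moreover, (17) shows that $\xi\eta<1$ on the segments as well. Since $\xi,\eta\ge0$, *the functions $f$, $\Phi$, $\gamma$ are analytic, and $f>0$, everywhere outside the $N$ horizons.* On $I_0$ and $I_N$ we have $\gamma=0$. On the finite segments $\gamma$ is constant, so they carry at most conical singularities.

If all charges have one sign, then $G=1$ and (14) is the MP field, with $\sqrt f=1/H$ and $\chi=\chi_*$. Suppose now that both signs occur. We need two facts.

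First, $v_+\ne0$ and $v_-\neq0$. Otherwise $J$ would commute with $a$ by (12) and so be diagonal. Then $L=1$, $J=\epsilon$ and $v=q$, and both projections of $q$ are nonzero.

Second, no coordinate vector $e_k$ lies in $V_+$ or $V_-$. If it did, the $k$th row and column of $J$ would vanish off the diagonal. By uniqueness of the triangular factorization the same would hold for $L$, with $L_{kk}=1$, so $v_k=q_k$. For $e_k\in V_\pm$, equation (12) would then give $0=P_\mp ae_k=-q_kv_\mp$, contradicting the first fact.

Consequently $r_\pm$ remain positive definite at $r_k=0$. So $\xi$ and $\eta$ are positive and analytic in $(r_k,\theta_k)$ up to $r_k=0$, with limits independent of $\theta_k$. At $r_k=0$ the function $T$ is affine in $e^{i\theta_k}$ and real at $\theta_k=0,\pi$, and (23) gives

$$
|T|^2=D_k^{-2}\cos^2\frac{\theta_k}2+D_{k-1}^{-2}\sin^2\frac{\theta_k}2>0 . \tag{24}
$$

By (17), $\sqrt f=(4\pi/A_k)^{1/2}\,r_k|T|^2\,[1+O(r_k)]$ for some constant $A_k>0$. With $t'=4\pi t/A_k$, the metric near the horizon is

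$$
ds^2\simeq\frac{A_k}{4\pi}\left[|T|^4\left(-r_k^2dt'^2+\frac{dr_k^2}{r_k^2}+d\theta_k^2\right)+\frac{\sin^2\theta_k}{|T|^4}\,d\varphi^2\right]. \tag{25}
$$

This is an extreme throat of area $A_k$, distorted by the struts as in the dihole of [6].

We can now check (6). The function $\chi-\chi_*$ is smooth in the angles $\theta_1,\dots,\theta_N$ wherever $T\neq0$, and it vanishes on all segments $I_j$. It is therefore $O(\rho)$ near the segments and $O(\sin\theta_k)$ near the $k$th horizon. At large $r_0=\sqrt{\rho^2+z^2}$ the angles approach a common value and $|T|\to1$, so there $\chi-\chi_*=O(\rho/r_0)$. Also $\xi,\eta=O(1/r_0)$. Together with the behaviour of $f$ at the horizons, this proves (6).

Uniqueness follows from the standard argument [7, 17]. By (3) and (4), $(\chi,\rho f^{-1/2})$ is a harmonic map into the hyperbolic upper half-plane. The distance between two such maps is subharmonic off the axis. If both satisfy (6), the distance is bounded, so it extends subharmonically across the axis. It tends to zero at infinity and hence vanishes. The functions $\Phi$ and $\gamma$ are then fixed by quadratures. *Thus (14) is the only extreme $N$-body field with the given charges and positions.*

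## III. Masses, forces and energy of the general solution

### A. The Komar masses

By (5) and (20), $M_k=\frac12\,dQ_k/d\lambda$ under $v\to e^{\lambda J}v$. According to (23), the transformed charge is $\epsilon_k(L^{-1}e^{\lambda J}v)_k^2$. Since $L^{-1}Jv=\epsilon Gq$, the individual masses and the totals $M$, $Q$ are

$$
M_k=q_k(Gq)_k,\qquad M=q^TGq=|v_+|^2+|v_-|^2,\qquad Q=|v_+|^2-|v_-|^2 . \tag{26}
$$

Let both signs occur, and shrink the sphere in (5) to the horizon. The flux of $\nabla\ln f$ tends to zero, leaving $M_k=\Phi_kQ_k$, where $\Phi_k$ is the horizon potential. At the horizon $\xi\eta=1$, so $\Phi_k=(\xi-1)/(\xi+1)$ with $0<\xi<\infty$. Hence, *if the charges are not all of one sign,*

$$
|M_k|<|Q_k|\qquad\text{for every }k. \tag{27}
$$

This extends the inequality of [2] to all $N$, with no assumption on the signs of the masses.

### B. The forces in the struts

The force in the strut $I_j$ is $\mathcal F_j=\frac14(e^{-\gamma}-1)$ [18]. By (23),

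$$
\mathcal F_j=\tfrac14\left(D_j^4-1\right). \tag{28}
$$

Assume again that both signs occur. If $D_j=1$, then $J$ is block diagonal by (9). So is $L$, and hence $v_<$ and $v_>$ are nonzero. Equation (12) gives $u_<v_>^T=v_<u_>^T$, so $u$ is proportional to $v$, contradicting $v_\pm\neq0$. Thus $\mathcal F_j>0$, in agreement with [10]. The minimum principle gives three further results.

*The force $\mathcal F_j$ decreases strictly with $R_j$ when the charges and the other separations are fixed.* Let $G$ and $G'$ be the minima for $R_j<R_j'$. They differ, since otherwise (12) would make $J$ commute with $E_j$, giving $D_j=1$. Adding the inequalities $S(G)<S(G')$ and $S'(G')<S'(G)$ gives $(R_j'-R_j)\ln(D_j'/D_j)<0$.

For the lower bounds, measure the force by the increasing function

$$
s_j=\sqrt{1-(1+4\mathcal F_j)^{-1/2}}=\sqrt{1-D_j^{-2}} .
$$

The singular values of $J_<$ are at most 1 and their product is $1/D_j$, so each is at least $1/D_j$. From $J_<^2+J_{<>}J_{<>}^T=1$ we obtain the operator norm bound

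$$
\|[E_j,J]\|=\|J_{<>}\|\le s_j .
$$

By (12) and (26), $\|[a,J]\|=2|v_+||v_-|=\sqrt{M^2-Q^2}$. Since $a=\alpha_N-\sum_jR_jE_j$, the triangle inequality yields

$$
\sqrt{M^2-Q^2}\;\le\;\sum_{j=1}^{N-1}R_j\sqrt{1-(1+4\mathcal F_j)^{-1/2}} . \tag{29}
$$

In particular $M^2-Q^2<\ell^2$, where $\ell=\alpha_N-\alpha_1$ is the length of the system.

There is also a bound for each strut separately. Let $M_<$, $Q_<$ and $M_>$, $Q_>$ be the total masses and charges below and above it. Put $g=L^{-T}\epsilon E_jq$ and $h=L(1-E_j)q$. Then $g$ is supported on the first $j$ coordinates, $h$ on the remaining ones, and

$$
v=Jg+h,\qquad g^Tu=M_<,\quad g^Tv=Q_<,\quad h^Tv=M_>,\quad h^Tu=Q_> .
$$

Multiplying the second relation in (12) by $g^T$ and $h$ gives

$$
M_<M_>-Q_<Q_>=g_<^T\left(a_<J_{<>}-J_{<>}a_>\right)h_> .
$$

Placing the origin at the midpoint of the system shows that the right side is at most $\ell s_j|g||h|$ in absolute value. On the other hand, $M=|Jg+h|^2\ge2(1-s_j)|g||h|$. Therefore

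$$
\frac{s_j}{1-s_j}\;\ge\;\frac{2\,|M_<M_>-Q_<Q_>|}{\ell M}. \tag{30}
$$

Subsection D shows that equality occurs in both (29) and (30).

### C. The energy and a mass inequality

With $U=\frac12\ln f$, the reduced harmonic map energy of [8] is

$$
\mathcal M=\frac1{8\pi}\int\left(|\nabla U|^2+f^{-1}|\nabla\Phi|^2\right)d^3x .
$$

Equations (3) imply $\nabla^2U=f^{-1}|\nabla\Phi|^2$ and $\gamma_{\rho\rho}+\gamma_{zz}=f^{-1}|\nabla\Phi|^2-|\nabla U|^2$. The integrand is therefore $2\nabla^2U-\gamma_{\rho\rho}-\gamma_{zz}$.

The term $2\nabla^2U$ contributes $M$, because $U\simeq-M/r_0$ at infinity and $\nabla U=O(1/r_k)$ at the horizons. Next, $\rho(\gamma_{\rho\rho}+\gamma_{zz})$ is the planar divergence of $\rho\nabla\gamma-\gamma\nabla\rho$. This vector is bounded near the horizons and, by (3), is $O(r_0^{-2})$ at infinity. Only the axis contributes, and it gives $-\frac14\int\gamma(0,z)\,dz=\sum_jR_j\ln D_j$. In view of (26),

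$$
\mathcal M=M+\frac14\sum_jR_j\ln(1+4\mathcal F_j)=\min_{\mathcal P}S . \tag{31}
$$

We now bound this minimum explicitly. Write $G=(1+W)(1-W)^{-1}$, with $W$ symmetric and $\|W\|<1$. The condition $\epsilon G\epsilon=G^{-1}$ becomes $\epsilon W\epsilon=-W$, so $W_{kl}=0$ unless $Q_kQ_l<0$. Since $G-1-2W=2W^2(1-W)^{-1}\ge0$,

$$
q^TGq\ge\sum_k|Q_k|+4\sum_{k<l}q_kq_lW_{kl}. \tag{32}
$$

To estimate $D_j$, define

$$
C_\pm=W_>\pm W_{><}(1\mp W_<)^{-1}W_{<>} .
$$

Block inversion of $1\mp W$ gives

$$
G_>=(1+C_+)(1-C_+)^{-1},\qquad (G^{-1})_>=(1-C_-)(1+C_-)^{-1}.
$$

Both matrices are positive definite, so $\|C_\pm\|<1$. Both have determinant $D_j$, because $G^{-1}=\epsilon G\epsilon$. Hence $\ln D_j=\mathrm{tr}\,\mathrm{artanh}\,C_+-\mathrm{tr}\,\mathrm{artanh}\,C_-$. Now

$$
C_+-C_-=2W_{><}(1-W_<^2)^{-1}W_{<>}\ge2W_{><}W_{<>}\ge0,
$$

so the ordered eigenvalues of $C_+$ dominate those of $C_-$. As $\mathrm{artanh}\,t-t$ is increasing,

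$$
\ln D_j\ge\mathrm{tr}(C_+-C_-)\ge2\sum_{k\le j<l}W_{kl}^2 . \tag{33}
$$

By (32) and (33), each oppositely charged pair contributes $4q_kq_lW_{kl}+2(\alpha_l-\alpha_k)W_{kl}^2$ to a lower bound for $S$. This quantity is at least $-2|Q_kQ_l|/(\alpha_l-\alpha_k)$. Thus

$$
\min_{\mathcal P}S\;\ge\;\sum_k|Q_k|-\sum_{k<l}\frac{|Q_kQ_l|-Q_kQ_l}{\alpha_l-\alpha_k}. \tag{34}
$$

These results apply to dynamical black holes through Theorem 1.2 of [8]. That theorem concerns smooth, simply connected, axisymmetric, maximal Einstein–Maxwell initial data without charged matter. The non-electromagnetic matter must have nonnegative energy density and no momentum density along the axial Killing field. There is one designated asymptotically flat end and $N$ further ends, each asymptotically flat or cylindrical, with the fall-off specified in [8]. In Brill coordinates the further ends are points $\alpha_k$ of the axis. The theorem states that the ADM mass $m$ is at least the reduced energy of the harmonic map that has the same points, charges and angular momenta and is asymptotic to a model map built from extreme Kerr–Newman fields.

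Suppose that the angular momenta and magnetic charges vanish and that the electric charges $Q_k$ are nonzero. The model map is then built from extreme Reissner–Nordström fields and satisfies (6). The harmonic map asymptotic to it is unique (see [10], Sect. 2.3), so it is our solution (14). *For all such initial data,*

$$
m\;\ge\;\min_{G\in\mathcal P}\Big[q^TGq+\sum_jR_j\ln\det G_>\Big], \tag{35}
$$

*and in particular inequality (1) holds.* When both signs occur, (26) and (31) show that the right side of (35) strictly exceeds $|Q|$ at all separations.

The interaction term in (1) has the best possible coefficient. To see this, take the Brill–Lindquist data [19] with spatial metric $(H_+H_-)^2\delta$ and electric field $d\ln(H_-/H_+)$. Here $H_\pm=1+\sum\mu_k/r_k$, with $\mu_k>0$ and the sum taken over the holes of sign $\pm$. These data have $m=\sum_k\mu_k$ and $|Q_k|=\mu_kH_\mp(\alpha_k)$. If all separations are multiplied by a large factor $\Lambda$, the two sides of (1) differ by $O(\Lambda^{-2})$, while the interaction term is of order $\Lambda^{-1}$.

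### D. The Majumdar–Papapetrou and Bonnor specializations

To compare with the canonical parameters of [2, 3], note that $b=a-uu^T$ commutes with $J$. On the upper part of the axis $r=z-a$, and (14) becomes

$$
\sqrt f=1-v^T(z-b)^{-1}v=\prod_{k=1}^N\frac{z-\alpha_k}{z-\beta_k},\qquad \Phi=v^TJ(z-b)^{-1}v, \tag{36}
$$

where $\beta_k$ are the eigenvalues of $b$. For $N=2$ and $\beta_1\neq\beta_2$ these are the axis data of [2], and the two signs introduced there are the eigenvalues of $J$. The MP field corresponds to $J=\pm1$.

For two opposite charges at separation $R$ we obtain Bonnor's field, with

$$
G=\begin{pmatrix}\cosh\tau&-\sinh\tau\\-\sinh\tau&\cosh\tau\end{pmatrix},\qquad 
S=(q_1^2+q_2^2)\cosh\tau-2q_1q_2\sinh\tau+R\ln\cosh\tau .
$$

The minimum is at the unique root $\tau>0$ of

$$
R\tanh\tau=2q_1q_2\cosh\tau-(q_1^2+q_2^2)\sinh\tau, \tag{37}
$$

and the masses are

$$
M_1=q_1(q_1\cosh\tau-q_2\sinh\tau),\qquad M_2=q_2(q_2\cosh\tau-q_1\sinh\tau). \tag{38}
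$$

Here $s_1=\tanh\tau$. Equations (37) and (38) give

$$
M^2-Q^2=R^2\tanh^2\tau,\qquad M_1M_2-Q_1Q_2=Rq_1q_2\sinh\tau .
$$

Hence (29) is an equality for every such pair. When $Q_1=-Q_2$ we have $M=2q_1^2e^{-\tau}$, and (30) is an equality too.

In [2] it was suggested that negative Komar masses should be excluded because naked singularities accompany them (see also [20]). This is not always so. By (38), $M_1<0$ exactly when $\tanh\tau>q_1/q_2$. For $q_1<q_2$, at the point $\tanh\tau=q_1/q_2$, the convex function $S$ has derivative $q_1\big(R/q_2-\sqrt{q_2^2-q_1^2}\big)$. Therefore

$$
M_1<0\quad\Longleftrightarrow\quad R^2<|Q_2|\left(|Q_2|-|Q_1|\right), \tag{39}
$$

and by Sect. II C all these fields are regular outside the horizons and the strut.

For example, $Q_1=1$, $Q_2=-4$ and $R=25/12$ give $\cosh\tau=5/4$, $M_1=-1/4$ and $M_2=7/2$. This can be checked independently in the notation of [2], where it corresponds to $\alpha=25/24$, $\beta_1=-55/24$, $\beta_2=-23/24$. In the prolate spheroidal coordinates used there,

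$$
\sqrt f=\frac{625x^2-400y^2-225}{(25x-20y+75)(25x+20y+3)},
$$

and the denominator is positive for $x\ge1$, $|y|\le1$. The negative sign of $M_1=\Phi_1Q_1$ means that the larger charge fixes the sign of the potential at the smaller horizon. Negative Komar masses in regular rotating systems were found earlier by Ansorg and Petroff [21].

## IV. Discussion and conclusions

The two-body field of [2] is the case $N=2$ of formulas (14), which describe every aligned static system of extreme charged black holes satisfying (6). Any choice of nonzero charges and distinct positions gives exactly one such field, and none has a naked singularity apart from the struts.

The existence and uniqueness of these fields, the sign of their forces and the solitonic character of their harmonic maps were known [7, 8, 10, 13]. The new ingredient is the function (7). Its minimizer gives the metric, the masses (26) and the forces (28), and its minimum value is the energy (31). This leads to the monotonicity of the forces, the sharp bounds (29) and (30), and the mass inequalities (35) and (1). The last says that, for the data considered, the binding energy $\sum_k|Q_k|-m$ never exceeds the Newton–Coulomb value for extreme particles at the same coordinate positions.

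The matrix $G$ is determined by a finite-dimensional minimization, and we do not have an elementary expression for it in general. Our construction covers static, extreme, collinear sources, and we have not examined the continuation of the metric through the horizons. It would be of interest to find a similar minimum principle for subextreme or rotating constituents.
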